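\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lattice Points and Traces of Niebur-Poincar\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of L\"obrich's Fourier expansions of the weight $2$ forms attached to binary quadratic forms of negative discriminant. Partial summation against one weighted count of lattice points in an ellipse yields the analytic continuation, the non-holomorphic term, the convergence of the series for the coefficients, and their description as twisted traces of Niebur-Poincar\'e series. The proof is self-contained and uses neither spectral theory nor half-integral weight.
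\end{abstract}

\maketitle

\section{Introduction}

Summing $Q(\tau,1)^{-k}$ over the integral binary quadratic forms $Q$ of a fixed discriminant produces, for $k>1$, a modular form of weight $2k$. Positive discriminants give the cusp forms of Zagier \cite{za}, and negative ones give the meromorphic forms of Bengoechea \cite{ben}. In weight $2$ absolute convergence is lost, so one follows Hecke, inserting a factor $|Q(\tau,1)|^{-s}$ and continuing to $s=0$. In this way L\"obrich \cite{lo} attached a function $f^*_{d,D,N}$ to a level $N$ and discriminants $d,D$ with $D$ fundamental and $dD<0$ (see Definition \ref{fdef}). His main result is its Fourier expansion, for which we give a simpler proof.

Write $v:=\im(\tau)$ and $e(w):=e^{2\pi iw}$. With the genus character $\chi_D$ and the twisted class number $H(d,D,N)$ of Subsection \ref{forms}, the result reads as follows.

\begin{theorem}[cf.\ Theorem 1.1 of \cite{lo}]\label{main}
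If $v>\frac{\sqrt{|dD|}}{2N}$, then
$$
f^*_{d,D,N}(\tau)=-\frac{3H(d,D,N)}{\pi[\SL_2(\Z):\Gamma_0(N)]v}-2\sum_{n\geq1}\sum_{\substack{a>0\\ N|a}}S_{d,D}(a,n)\sinh\left(\frac{\pi n\sqrt{|dD|}}{a}\right)e(n\tau),
$$
where
$$
S_{d,D}(a,n):=\sum_{\substack{b\bmod 2a\\ b^2\equiv dD\bmod 4a}}\chi_D\left(\left[a,b,\frac{b^2-dD}{4a}\right]\right)e\left(\frac{nb}{2a}\right).
$$
\end{theorem}

\begin{remark}
The inner series is summed in order of increasing $a$. We prove its convergence along the way, as well as the existence of the continuation defining $f^*_{d,D,N}$.
\end{remark}

The same argument gives L\"obrich's second form of the expansion, whose coefficients are twisted traces of the Niebur-Poincar\'e series $j_{N,n}$ (see Subsections \ref{forms} and \ref{series}).

\begin{theorem}[cf.\ Theorem 1.2 of \cite{lo}]\label{second}
If $v>\frac{\sqrt{|dD|}}{2N}$, then
$$
f^*_{d,D,N}(\tau)=-\frac{3H(d,D,N)}{\pi[\SL_2(\Z):\Gamma_0(N)]v}-\sum_{n\geq1}\tr_{d,D,N}(j_{N,n})e(n\tau).
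$$
\end{theorem}

\begin{corollary}[Corollary 1.3 of \cite{lo}]\label{cor}
For every $n\geq1$,
$$
\tr_{d,D,N}(j_{N,n})=2\sum_{\substack{a>0\\ N|a}}S_{d,D}(a,n)\sinh\left(\frac{\pi n\sqrt{|dD|}}{a}\right).
$$
\end{corollary}

In \cite{lo} the two theorems are stated for $v>\frac12\sqrt{|dD|}$ and $v>\max\{\frac12\sqrt{|dD|},1\}$, respectively, and our range contains both. The proof given there uses Poisson summation and contour shifts. It then converts $S_{d,D}$ into Kloosterman sums of half-integral weight by Kohnen's identity (Proposition 3 of \cite{dit}) and appeals to the continuation of their Selberg-Kloosterman zeta function. The existence of $f^*_{d,D,N}$, its non-holomorphic term, and Theorem \ref{second} rest on two further results. These are the continuation of Petersson's Poincar\'e series by Bringmann and Kane \cite{bk} and their expansion by Bringmann, Kane, L\"obrich, Ono, and Rolen \cite{bklor}.

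For $N=1$, Corollary \ref{cor} goes back to Duke \cite{du} and Jenkins \cite{jen}. Andersen and Duke \cite{ad} later derived it, with strong uniform bounds for the tail, from a Kuznetsov formula of half-integral weight. The work closest to ours is that of Bringmann, Jorgenson, and Smajlovi\'c \cite{bjs}, who extended the expansion of \cite{bklor} to cofinite Fuchsian groups with a cusp by spectral methods. Their Theorem 1.4 writes $\sum_n j_{N,n}(z)e(n\tau)$ as a sum over the orbit of $z$ ordered by imaginary part, as in \eqref{Hlim} below.

We take this ordering as our starting point. The real parts of the points of an orbit are equidistributed modulo $1$ with a power saving (Lemma \ref{count}). By partial summation, Hecke's regularization is therefore the ordered sum at $s=0$ plus an explicit correction (Lemma \ref{hecke}). The correction is the non-holomorphic term. Each summand at $s=0$ is a difference of two cotangents, and the geometric series gives the hyperbolic sines. None of the results quoted above is needed.

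The counting argument is classical, and we include it in full. The equidistribution statement is due, for general cofinite groups, to Good \cite{go} (see also \cite{rr}). We reduce it to incomplete Kloosterman sums, as Hooley \cite{ho} did for roots of quadratic congruences. Such sums were already used by Rademacher \cite{ra} to handle a conditionally convergent Poincar\'e series. Since any power saving suffices, Kloosterman's fourth moment argument \cite{kl} can take the place of Weil's bound. Our contribution is the deduction of all parts of the two theorems from this one estimate. The applications to algebraicity and inner products in \cite{lo} are not treated here.

Section \ref{prelim} contains the definitions and the lattice point count. In Section \ref{proofs} we evaluate Hecke's regularization and deduce Theorems \ref{main} and \ref{second} and Corollary \ref{cor}.

\section{Notation and Preliminaries}\label{prelim}

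\subsection{Basic notation}\label{nota}
We let $\tau$ and $z=x+iy$ be points of the upper half-plane $\H$, write $\sigma:=\re(s)$, and set
$$
\phi_s(w):=w^{-1}|w|^{-s},\qquad
\kappa_N:=\frac{3}{\pi[\SL_2(\Z):\Gamma_0(N)]}=\frac{3}{\pi N}\prod_{p|N}\left(1+\frac1p\right)^{-1}.
$$
Sums over $M$ always run through $\Gamma_\infty\backslash\Gamma_0(N)$, where $\Gamma_\infty:=\left\{\pm\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right):m\in\Z\right\}$. Through their bottom rows, these cosets correspond to the pairs $\pm(c,t)$ of coprime integers with $N|c$. Given $z$, we write $Mz=x_M+iy_M$. Then $x_M$ is defined modulo $1$, and
$$
y_M=\frac{y}{|cz+t|^2}.
$$
In particular, only finitely many $y_M$ exceed a given positive number.

\subsection{Heegner points and twisted traces}\label{forms}
Let $d$ and $D$ be discriminants which are squares modulo $4N$, with $D$ fundamental and $dD<0$. Let $\mathscr{Q}_{dD,N}$ consist of the integral forms $Q=[a,b,c]$ with $b^2-4ac=dD$, $a>0$, and $N|a$. Such a form is determined by its \emph{Heegner point}
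\begin{equation}\label{heegner}
z_Q:=\frac{-b+i\sqrt{|dD|}}{2a}.
\end{equation}
The group $\Gamma_0(N)$ acts on $\mathscr{Q}_{dD,N}$ with finitely many orbits, and $z_{Q\circ M^{-1}}=Mz_Q$. The $\Gamma_\infty$-orbit of $Q$ is specified by $a$ and $b\bmod 2a$. We write $\chi_D$ for the generalized genus character of \cite{gkz}. Its only property used below is its invariance under $\Gamma_0(N)$.

\begin{definition}
Let $w_{N,Q}$ be half the order of the stabilizer of $z_Q$ in $\Gamma_0(N)$. The \emph{twisted trace} of a $\Gamma_0(N)$-invariant function $F$ is
$$
\tr_{d,D,N}(F):=\sum_{Q\in\mathscr{Q}_{dD,N}/\Gamma_0(N)}\frac{\chi_D(Q)}{w_{N,Q}}F(z_Q),
$$
and the \emph{twisted class number} is $H(d,D,N):=\tr_{d,D,N}(1)$.
\end{definition}

Non-trivial translations have no fixed points, so the map $M\mapsto Mz_Q\bmod 1$ on $\Gamma_\infty\backslash\Gamma_0(N)$ takes each of its values $w_{N,Q}$ times. Hence
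\begin{equation}\label{unfold}
\tr_{d,D,N}\Big(z\mapsto\sum_M\Phi(Mz)\Big)=\sum_{Q\in\mathscr{Q}_{dD,N}/\Gamma_\infty}\chi_D(Q)\Phi(z_Q)
\end{equation}
for every $1$-periodic function $\Phi$ for which the sums converge absolutely.

\subsection{Two Poincar\'e series}\label{series}
For $n\geq1$ and $\sigma>1$, Niebur \cite{nie} introduced
$$
F_{N,-n,s}(z):=2\pi\sum_M\sqrt{ny_M}\,I_{s-\frac12}(2\pi ny_M)\,e(-nx_M),
$$
where $I_\nu$ is the $I$-Bessel function. The value of its continuation at $s=1$ is denoted by $j_{N,n}(z)$. For $\sigma>-\frac12$ and $\tau\notin z+\Z$, we put
$$
\Phi_s(z,\tau):=\frac{v^sy^{1+s}}{\pi}\sum_{m\in\Z}\phi_s\left((\tau-x+m)^2+y^2\right).
$$
Petersson's Poincar\'e series, normalized as in \cite{lo}, is then
$$
H_{N,s}(z,\tau):=-\sum_M\Phi_s(Mz,\tau)\qquad(\sigma>0,\ \tau\notin\Gamma_0(N)z),
$$
and $H_N^*(z,\tau)$ denotes the value of its continuation at $s=0$. Convergence and continuation of both series are proved in Proposition \ref{expansion}.

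\subsection{Counting points in an orbit}
We write $\overline t$ for the inverse of $t$ modulo $c$.

\begin{lemma}\label{kloosterman}
For integers $n\neq0$ and $c\geq1$ and an interval $\mathcal I$ of length $L$, we have
$$
\sum_{\substack{t\in\mathcal I\\ (t,c)=1}}e\left(\frac{n\overline t}{c}\right)\ll|n|\left(1+\frac Lc\right)c^{4/5}
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $K(m,n):=\sum_t e\left((mt+n\overline t)/c\right)$, summed over the units modulo $c$. By orthogonality,
$$
\sum_{k,\ell\bmod c}|K(k,\ell)|^4=c^2R,
$$
where $R$ counts the quadruples of units with $t_1+t_2\equiv t_3+t_4$ and $\overline t_1+\overline t_2\equiv\overline t_3+\overline t_4$. Multiplying the second congruence by $t_1t_2t_3t_4$ and eliminating $t_4$ gives
$$
(t_1+t_2)(t_1-t_3)(t_2-t_3)\equiv0\pmod c.
$$
So there is a factorization $c=c_1c_2c_3$ such that $c_j$ divides the $j$-th factor on the left. There are $O_\varepsilon(c^\varepsilon)$ factorizations, and each leaves $c^3/(c_1c_2c_3)=c^2$ choices for the residues of the three factors. These residues determine $2t_1$, hence at most two quadruples. Thus $R\ll_\varepsilon c^{2+\varepsilon}$.

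For every unit $r$ we have $K(m\overline r,nr)=K(m,n)$, and $nr$ runs through at least $\varphi(c)/|n|\gg_\varepsilon c^{1-\varepsilon}/|n|$ residues. It follows that $|K(m,n)|^4\ll_\varepsilon|n|c^{3+2\varepsilon}$ for all $m$. If $\mathcal J$ is a block of at most $c$ consecutive integers, then
$$
\sum_{\substack{t\in\mathcal J\\ (t,c)=1}}e\left(\frac{n\overline t}{c}\right)
=\frac1c\sum_{-\frac c2<m\leq\frac c2}K(m,n)\sum_{t\in\mathcal J}e\left(-\frac{mt}{c}\right)
\ll\sum_{|m|\leq\frac c2}\frac{|K(m,n)|}{1+|m|}\ll|n|c^{4/5}.
$$
The integers in $\mathcal I$ split into $O(1+L/c)$ such blocks.
\end{proof}

From now on, implied constants may depend on $N$ and $z$. For $g\in C^3(\R/\Z)$ we set $\|g\|:=\sup|g|+\sup|g'''|$.

\begin{lemma}\label{count}
For $g\in C^3(\R/\Z)$ and $X\geq2$, we have
$$
\sum_{y_M\geq1/X}g(x_M)=\kappa_NX\int_0^1g(\xi)\,d\xi+O\left(\|g\|X^{9/10}\right).
$$
\end{lemma}

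\begin{proof}
The $n$-th Fourier coefficient of $g$ is at most $\|g\|(1+|n|)^{-3}$ in absolute value. It therefore suffices to treat $g(\xi)=e(n\xi)$ with an error $O((1+|n|)X^{9/10})$. The condition $y_M\geq1/X$ says that $(c,t)$ lies in the ellipse
$$
|cz+t|^2\leq yX,
$$
which is the dilation by $\sqrt X$ of a fixed ellipse of area $\pi$.

Let $n=0$. The ellipse contains non-zero integer points with $N|c$ and $k|\gcd(c,t)$ only if $k\ll\sqrt X$, and in this range their number is $\frac{\pi X}{k\lcm(k,N)}+O(\sqrt X/k)$. By M\"obius inversion, the number of coprime pairs $\pm(c,t)$ with $N|c$ is
$$
\frac{\pi X}{2}\sum_{k\geq1}\frac{\mu(k)}{k\lcm(k,N)}+O\left(\sqrt X\log X\right).
$$
The series equals $\frac1N\prod_{p|N}(1-p^{-1})\prod_{p\nmid N}(1-p^{-2})=2\kappa_N/\pi$, as required.

Let $n\neq0$. The identity coset contributes $O(1)$. For the others we may take $0<c\ll\sqrt X$, and for each $c$ the entry $t$ runs through the integers prime to $c$ in an interval of length $O(\sqrt X)$. The upper left entry $\alpha$ of $M$ satisfies $\alpha\equiv\overline t\pmod c$, and
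$$
Mz=\frac\alpha c-\frac1{c(cz+t)},\qquad\text{so that}\qquad e(nx_M)=e\left(\frac{n\overline t}{c}\right)+O\left(\frac{|n|}{c^2}\right).
$$
By Lemma \ref{kloosterman}, these cosets contribute
\[
\ll|n|\sqrt X\sum_{c\ll\sqrt X}\left(c^{-1/5}+c^{-2}\right)\ll|n|X^{9/10}.\qedhere
\]
\end{proof}

\section{Fourier Expansions in Weight $2$}\label{proofs}

We first recall the functions to be expanded.

\begin{definition}[Definition 3.1 of \cite{lo}]\label{fdef}
With $d,D,N$ as in Subsection \ref{forms} and $\sigma>0$, put
$$
f_{d,D,N,s}(\tau):=\frac{|dD|^{\frac{1+s}2}v^s}{2^{1+s}\pi}\sum_{Q\in\mathscr{Q}_{dD,N}}\chi_D(Q)\phi_s(Q(\tau,1)).
$$
Then $f^*_{d,D,N}(\tau)$ is the value at $s=0$ of the analytic continuation of this series.
\end{definition}

The next lemma evaluates such continuations. Let $\Omega$ be the half-plane $\sigma>-\frac1{10}$.

\begin{lemma}\label{hecke}
Fix $z\in\H$. Let $h$ and $A_M$, for $M\in\Gamma_\infty\backslash\Gamma_0(N)$, be holomorphic functions on $\Omega$. Suppose that there are $g_s\in C^3(\R/\Z)$ such that
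$$
A_M(s)=y_M^{1+s}\big(g_s(x_M)+O(y_M)\big),\qquad\|g_s\|=O(1),\qquad\int_0^1g_s(\xi)\,d\xi=s\,h(s),
$$
uniformly in $M$ and locally uniformly in $s\in\Omega$. Then $\sum_MA_M(s)$ converges absolutely for $\sigma>0$ and continues holomorphically to $\Omega$. For every $X\geq2$, its value at $s=0$ equals
$$
\kappa_Nh(0)+\sum_{y_M\geq1/X}A_M(0)+O\left(X^{-1/10}\right),
$$
where the implied constant depends only on $N$, $z$, and the constants in the hypotheses.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, there are $O(X)$ cosets with $y_M\geq1/X$. This gives absolute convergence for $\sigma>0$, and also $\sum_{y_M<1/X}y_M^{2+\sigma}\ll X^{-1-\sigma}$ on $\Omega$. The latter bound controls the error terms in the $A_M$. Applying Lemma \ref{count} to $g_s$ and summing by parts, we get for $Y>X$
\begin{align*}
\sum_{1/Y\leq y_M<1/X}A_M(s)&=\kappa_N\,s\,h(s)\int_X^Y\frac{dr}{r^{1+s}}+O\left(X^{-\sigma-1/10}\right)\\
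&=\kappa_Nh(s)\left(X^{-s}-Y^{-s}\right)+O\left(X^{-\sigma-1/10}\right),
\end{align*}
locally uniformly on $\Omega$. In other words, the holomorphic functions
$$
B_X(s):=\kappa_Nh(s)X^{-s}+\sum_{y_M\geq1/X}A_M(s)
$$
satisfy $B_Y(s)-B_X(s)\ll X^{-\sigma-1/10}$. Thus they converge locally uniformly on $\Omega$ to a holomorphic function $B$, and $B(0)=B_X(0)+O(X^{-1/10})$. For $\sigma>0$ we have $X^{-s}\to0$, so that $B(s)=\sum_MA_M(s)$.
\end{proof}

We apply this to both series of Subsection \ref{series}. The resulting expansion is that of Theorem 1.1 (1) of \cite{bklor}, in the normalization of \cite{lo}.

\begin{prop}\label{expansion}
Let $z\in\H$ and $\tau\notin\Gamma_0(N)z$. The series $F_{N,-n,1+s}(z)$ and $H_{N,s}(z,\tau)$ converge absolutely for $\sigma>0$ and continue holomorphically to $\Omega$. We have
\begin{equation}\label{jlim}
j_{N,n}(z)=\lim_{X\to\infty}2\sum_{y_M\geq1/X}e(-nx_M)\sinh(2\pi ny_M)
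\end{equation}
and, if $v>\max_My_M$,
\begin{equation}\label{Hexp}
H_N^*(z,\tau)=\frac{\kappa_N}{v}+\sum_{n\geq1}j_{N,n}(z)e(n\tau).
\end{equation}
\end{prop}

\begin{proof}
The power series of $I_\nu$ gives $I_\nu(r)=(r/2)^\nu\left(\Gamma(\nu+1)^{-1}+O(r^2)\right)$ for bounded $r>0$, locally uniformly in $\nu$. So for each fixed $n$, Lemma \ref{hecke} applies to $F_{N,-n,1+s}(z)$ with
$$
g_s(\xi)=\frac{2\sqrt\pi\,(\pi n)^{1+s}}{\Gamma\left(s+\frac32\right)}e(-n\xi)\qquad\text{and}\qquad h=0.
$$
Since $I_{1/2}(r)=\sqrt{2/(\pi r)}\sinh(r)$, this proves \eqref{jlim}.

Next we take $A_M(s):=\Phi_s(Mz,\tau)$, with $\tau$ in a compact subset of $\H\setminus\Gamma_0(N)z$, and
$$
g_s(\xi):=\frac{v^s}{\pi}\sum_{m\in\Z}\phi_s\left((\tau-\xi+m)^2\right).
$$
The following estimates are uniform in $\tau$ and locally uniform in $s\in\Omega$. For $0\leq\xi\leq1$, the $m$-th summand and its first three derivatives in $\xi$ are $O((1+|m|)^{-2-2\sigma})$, so $\|g_s\|=O(1)$. If $y_M\leq v/2$, then $w:=\tau-x_M+m$ satisfies $|w|\geq v\geq2y_M$, and hence
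$$
\phi_s\left(w^2+y_M^2\right)=\phi_s\left(w^2\right)\phi_s\left(1+y_M^2/w^2\right)=\phi_s\left(w^2\right)\left(1+O\left(y_M^2\right)\right).
$$
Summing over $m$ gives the required estimate for $A_M$, which is trivial for the finitely many remaining $M$. It also shows that the double sum over $M$ and $m$ converges absolutely for $\sigma>0$. Finally, rescaling by $v$ and integrating by parts, we find
$$
\int_0^1g_s(\xi)\,d\xi=\frac1{\pi v^{1+s}}\int_\R\frac{dr}{(r+i)^2(r^2+1)^s}=-\frac{2s}{\pi v^{1+s}}\int_\R\frac{r(r-i)\,dr}{(r^2+1)^{s+2}}.
$$
This has the form $s\,h(s)$ with $h$ holomorphic on $\Omega$ and
$$
h(0)=-\frac2{\pi v}\int_\R\frac{r^2\,dr}{(r^2+1)^2}=-\frac1v.
$$
Lemma \ref{hecke} now gives the continuation of $H_{N,s}$ and the formula
\begin{equation}\label{Hlim}
H_N^*(z,\tau)-\frac{\kappa_N}{v}=\lim_{X\to\infty}\sum_{y_M\geq1/X}\big(-\Phi_0(Mz,\tau)\big),
\end{equation}
locally uniformly in $\tau$.

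For $v>y$, the partial fraction expansion of the cotangent and the geometric series $\cot(\pi w)=-i-2i\sum_{n\geq1}e(nw)$, valid for $w\in\H$, yield
\begin{align*}
-\Phi_0(z,\tau)&=\frac i{2\pi}\sum_{m\in\Z}\left(\frac1{\tau-z+m}-\frac1{\tau-\overline z+m}\right)\\
&=\frac i2\big(\cot(\pi(\tau-z))-\cot(\pi(\tau-\overline z))\big)=2\sum_{n\geq1}e(-nx)\sinh(2\pi ny)e(n\tau).
\end{align*}
So the finite sums in \eqref{Hlim} are power series in $q=e(\tau)$, without constant term, on the disc $|q|<\exp(-2\pi\max_My_M)$. They converge uniformly on every circle about $0$ in this disc. By Cauchy's formula, their limit is a power series on the same disc whose coefficients are the limits of their coefficients. These limits are the $j_{N,n}(z)$ by \eqref{jlim}, which proves \eqref{Hexp}.
\end{proof}

It remains to take traces.

\begin{proof}[Proof of Theorems \ref{main} and \ref{second} and Corollary \ref{cor}]
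If $z_Q=x+iy$, then
$$
Q(\tau,1)=\frac{\sqrt{|dD|}}{2y}\left((\tau-x)^2+y^2\right).
$$
Grouping the forms in Definition \ref{fdef} into $\Gamma_\infty$-orbits and using \eqref{unfold}, we obtain for $\sigma>0$
$$
f_{d,D,N,s}(\tau)=\sum_{Q\in\mathscr{Q}_{dD,N}/\Gamma_\infty}\chi_D(Q)\Phi_s(z_Q,\tau)=-\tr_{d,D,N}\big(H_{N,s}(\cdot,\tau)\big).
$$
The trace is a finite sum. So Proposition \ref{expansion} continues $f_{d,D,N,s}(\tau)$ to $\Omega$ whenever $\tau$ is none of the points $z_Q$, and $f^*_{d,D,N}(\tau)=-\tr_{d,D,N}(H_N^*(\cdot,\tau))$. Each $Mz_Q$ is again of the form \eqref{heegner} with $a\geq N$, so its imaginary part is at most $\sqrt{|dD|}/(2N)$. Taking the trace of \eqref{Hexp} therefore proves Theorem \ref{second}.

Taking the trace of \eqref{jlim} and applying \eqref{unfold} and \eqref{heegner} to the finite sums gives
$$
\tr_{d,D,N}(j_{N,n})=\lim_{X\to\infty}2\sum_{\substack{0<a\leq X\sqrt{|dD|}/2\\ N|a}}S_{d,D}(a,n)\sinh\left(\frac{\pi n\sqrt{|dD|}}{a}\right).
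$$
This is Corollary \ref{cor}, including the convergence of the series. Inserting it into Theorem \ref{second} gives Theorem \ref{main}.
\end{proof}

\begin{remark}
The proof applies unchanged if $\chi_D$ is replaced by any $\Gamma_0(N)$-invariant function on $\mathscr{Q}_{dD,N}$. In particular, all three statements hold for each class of forms separately.
\end{remark}

\end{document}
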